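\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
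\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title[Class groups of generalized upper cluster algebras]{The class group of a generalized upper cluster algebra is either finitely generated or uncountable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the divisor class group of every generalized upper cluster algebra over $\ZZ$ or a field of characteristic zero, without assuming that it is a Krull domain. The torsion subgroup is finite and can be read off any one seed. The torsion-free part is free of finite rank in the Krull case, and is a non-free group of integer sequences otherwise. We deduce that a countable abelian group is a class group in rank $n$ if and only if it is finitely generated and its torsion subgroup can be generated by $n$ elements. This sharpens Pompili's realization theorem to the optimal rank and extends it to all these ground rings. Uncountable class groups occur as well, precisely in the ranks $n\ge4$, and we compute an infinite family of them. In particular, there are upper cluster algebras that are not Krull domains, which settles an open question.
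\end{abstract}
\maketitle

\section{Introduction}

The non-zero divisorial fractional ideals of a completely integrally closed domain $A$ form a group. Its quotient by the principal ideals is the \defit{class group} $\cC(A)$. For a \defit{Krull domain} this group vanishes exactly when factorization is unique, and together with the distribution of the prime divisors it governs the arithmetic of $A$. A realization theorem says which groups occur in a given family of rings. The model is Claborn's theorem \cite{Cla66} that all abelian groups occur for Dedekind domains; see also \cite{LG72,Ros76}.

We consider the \defit{generalized cluster algebras} of Chekhov and Shapiro \cite{CS14}, in which the exchange binomials of Fomin and Zelevinsky \cite{FZ02} are replaced by polynomials, and their upper versions. Garcia Elsener, Lampe, and Smertnig \cite{GELS19} proved that a classical cluster algebra that is a Krull domain has a free class group of finite rank, and found the rank for acyclic seeds. For upper cluster algebras of full rank, Cao, Keller, and Qin \cite{CKQ24} characterized factoriality and Pompili \cite{Pom23} computed the class group. Pompili \cite{Pom24} then discovered that generalized cluster algebras can have torsion in their class group. Over an algebraically closed field, she realized $\ZZ^r\oplus\ZZ/n_1\ZZ\oplus\dots\oplus\ZZ/n_k\ZZ$ by an acyclic coprime seed of rank $2k+2$. More recently, Pompili and Smertnig \cite{PS26} gave algorithms for the class groups of finite Laurent intersection rings.

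All these class groups are class groups of Krull domains. A generalized upper cluster algebra $\cU$ is always completely integrally closed, so $\cC(\cU)$ is always defined. Whether $\cU$ is always a Krull domain is recorded as an open question in \cite[Introduction]{Pom23} and \cite[Section 4.1]{Pom24}, already for classical seeds. The known upper cluster algebras that are not finitely generated \cite{Spe13,GHK15} do not decide this, since a Krull domain need not be noetherian.

In this paper we remove the Krull hypothesis. Let the ground ring be $\ZZ$ or any field of characteristic $0$. Take any seed of $\cU$, say of rank $n$, and let $e_i$ be the greatest common divisor of the multiplicities of the prime factors of its $i$-th exchange polynomial. We prove (Theorem \ref{thm:structure} and Corollary \ref{cor:dichotomy}) that
\[
\cC(\cU)\cong\ZZ/e_1\ZZ\oplus\dots\oplus\ZZ/e_n\ZZ\oplus
\begin{cases}\ZZ^r&\text{if $\cU$ is a Krull domain,}\\ \M(w_k)&\text{otherwise.}\end{cases}
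\]
Here $\M(w_k)$ is the group of integer sequences that are $O(w_k)$, for some sequence $w_k\to\infty$. It is uncountable and not free. The main tool is a bound, proved in Section \ref{sec:growth}, on the order of vanishing of a rational function that is uniform over all clusters.

This leads to a sharp realization theorem (Theorem \ref{thm:realization}). A countable abelian group is a class group in rank $n$ if and only if it is finitely generated and its torsion subgroup can be generated by $n$ elements. In that case an acyclic coprime seed realizes it. So the rank $2k+2$ of \cite{Pom24} drops to $\max\{k,1\}$, which is optimal when $k$ is chosen minimal, and the ground ring need not be algebraically closed.

In Section \ref{sec:nonkrull} we show that the second case of the formula occurs. It does so precisely in the ranks $n\ge4$, and there with every torsion subgroup that the formula allows (Theorem \ref{thm:nonkrull}). The simplest example is classical: the upper cluster algebra of the oriented $4$-cycle with double arrows is not a Krull domain, and its class group is $\M(k^2)$ (Theorem \ref{thm:cycle}). Consequently $G\oplus\M(k^2)$ is a class group for every finitely generated abelian group $G$. Infinitely many non-isomorphic uncountable class groups occur already in rank $4$ (Corollary \ref{cor:uncountable}).

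\subsection*{Notations}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$, $[a,b]$ for an interval of integers, and $[a]_+=\max\{a,0\}$. For a domain $A$ we write $A^\bullet=A\setminus\{0\}$, and $A^\times$ and $\mathbf q(A)$ are its unit group and quotient field. The ring of a valuation $\nu$ is $\cO_\nu$. Throughout, $R$ is $\ZZ$ or a field of characteristic $0$, and $K=\mathbf q(R)$. For Krull domains and divisorial ideals we refer to \cite{Fos73}.

\section{Generalized cluster algebras}

We use the setting of \cite[Section 2]{Pom24}. Let $N=n+m$, let $\cF=K(x_1,\dots,x_N)$ be a rational function field, and put $D=R[x_{n+1}^{\pm1},\dots,x_N^{\pm1}]$.

\begin{definition}[Generalized seed]
A \defit{generalized seed} $(\x,\rho,B)$ of rank $n$ consists of
\begin{itemize}
\item the \defit{cluster} $\x=(x_1,\dots,x_N)$, whose first $n$ entries are \defit{cluster variables} and whose other entries are \defit{frozen};
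\item an integer $N\times n$ matrix $B=(b_{ki})$ whose top $n\times n$ block is skew-symmetrizable, together with a divisor $d_i\in\NN$ of its $i$-th column for each $i$;
\item \defit{strings} $\rho_i=(\rho_{i,0},\dots,\rho_{i,d_i})$ of monomials of $R[x_{n+1},\dots,x_N]$ (with coefficients in $R$), where $\rho_{i,0}=\rho_{i,d_i}=1$.
\end{itemize}
Put $P_i(X)=\sum_j\rho_{i,j}X^j$, $u_i=\prod_kx_k^{[b_{ki}]_+/d_i}$, and $v_i=\prod_kx_k^{[-b_{ki}]_+/d_i}$. The \defit{exchange polynomials} are
\[f_i=v_i^{d_i}P_i(u_i/v_i),\qquad i\in[1,n].\]
The seed is \defit{classical} if all $d_i=1$, and \defit{coprime} if the $f_i$ are pairwise coprime. It is \defit{acyclic} if the graph on $[1,n]$ with an edge $i\to j$ whenever $b_{ij}>0$ has no directed cycle.
\end{definition}

\begin{definition}[Mutation]
The \defit{mutation} $\mu_i$ replaces $x_i$ by $x_i'=f_i/x_i$, reverses $\rho_i$, negates the $i$-th row and column of $B$, and adds $[b_{il}]_+b_{ki}+b_{il}[-b_{ki}]_+$ to every other entry $b_{kl}$.
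\end{definition}

We denote a seed obtained from $(\x,\rho,B)$ by mutations simply by its cluster $\y$. When we work in $\y$, the symbols $b_{ij},u_i,v_i,f_i$ refer to that seed. Put $L_\y=D[y_1^{\pm1},\dots,y_n^{\pm1}]$. The \defit{generalized cluster algebra} $\cA$ is the $D$-algebra generated by the cluster variables of all $\y$, and the \defit{generalized upper cluster algebra} is $\cU=\bigcap_\y L_\y$.

\begin{theorem}[Laurent phenomenon, {\cite[Theorem 2.5]{CS14}}]
We have $\cA\subseteq\cU$.
\end{theorem}

An index $i\in[1,n]$ is \defit{isolated} if $b_{ki}=0$ for all $k\in[1,n]$. Then $f_i\in D$ is the same in all seeds, and $\mu_i$ commutes with all mutations. If $i$ is not isolated, then $f_i$ is a non-zero non-unit of $L_\x$ that is divisible by no prime of $D$. We always assume that \emph{no $f_i$ is zero or a unit of $L_\x$}. This costs nothing: if $f_i=0$ then $\mu_i$ does not produce a seed, and if $f_i$ is a unit then freezing $x_i$ changes neither $\cA$ nor $\cU$.

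Since $\rho_{i,0}=\rho_{i,d_i}=1$, the following holds in every seed.
\begin{equation}\label{eq:one}
\text{A prime ideal of $\cA$ that contains exactly one of $u_i$ and $v_i$ does not contain $f_i$.}
\end{equation}

\subsection{Valuations of generalized cluster algebras}
Let $\cV_\y$ be the set of $p$-adic valuations of $\cF$, where $p$ is a prime element of the factorial ring $L_\y$. Put
\[\cV=\bigcup_\y\cV_\y,\qquad\cD=\cV\setminus\cV_\x.\]
Thus $\cU=\bigcap_{\nu\in\cV}\cO_\nu$. The \defit{support} of $\nu\in\cV$ in $\y$ is $\{i\in[1,n]\mid\nu(y_i)>0\}$, and its \defit{weight} is $w_\y(\nu)=\nu(y_1\cdots y_n)\in\NN_0$.

\begin{lemma}\label{lem:basic}
Let $A$ be a ring with $\cA\subseteq A\subseteq\cU$, and let $\nu\in\cV$.
\begin{enumerate}
\item The ideal $\fp_\nu=\{a\in A\mid\nu(a)>0\}$ is a height-1 prime, and $A_{\fp_\nu}=\cO_\nu$.
\item We have $\nu\in\cV_\y$ if and only if the support of $\nu$ in $\y$ is empty.
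\item If $\cD$ is finite, then $\cU$ is an intersection of finitely many $L_\y$, and hence a Krull domain. If $\cD$ is infinite, then $A$ is neither a Krull domain nor noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A[(y_1\cdots y_n)^{-1}]=L_\y$ for every $\y$. Choosing $\y$ with $\nu\in\cV_\y$ gives (1). If the support of $\nu$ in $\y$ is empty, then $\cO_\nu=A_{\fp_\nu}$ is a localization of $L_\y$, which gives (2). If $\cD$ is finite, then $\cU$ is the intersection of $L_\x$ with one ring $L_\y$ for each element of $\cD$. Otherwise $x_1\cdots x_n$ lies in infinitely many height-1 primes of $A$, by (1) and (2).
\end{proof}

Call $J\subseteq[1,n]$ \defit{independent} in $\y$ if $b_{ij}=0$ for all $i,j\in J$. In this case the polynomials $f_j$ with $j\in J$ lie in $D_J=D[y_k^{\pm1}\mid k\in[1,n]\setminus J]$, and mutations in directions from $J$ do not change them. For $I\subseteq J$ let $\y_I$ be the cluster in which $y_i$ is replaced by $y_i'=f_i/y_i$ for all $i\in I$. For a prime element $p$ of $D_J$, let $\nu_{J,p}$ be the $p$-adic valuation of $L_{\y_J}$.

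The next two results adapt arguments of Muller \cite{Mul14} and the description of prime divisors in \cite{GELS19,PS26}. For acyclic coprime generalized seeds, the equality $\cA=\cU$ is due to \cite{BCDX20}.

\begin{lemma}\label{lem:indep}
Let $J$ be non-empty and independent in $\y$.
\begin{enumerate}
\item $\bigcap_{I\subseteq J}L_{\y_I}=D_J[y_j,y_j'\mid j\in J]$.
\item The valuations in $\cV$ with support $J$ in $\y$ are exactly the $\nu_{J,p}$, where $p$ divides $f_j$ for all $j\in J$. Moreover $\nu_{J,p}(y_j)$ is the multiplicity of $p$ in $f_j$.
\item If $i,j\in[1,n]$ and $b_{ij}\ne0$, then $f_i$ and $f_j$ are coprime in $L_\y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the intersection $E$. It clearly contains the right-hand side. Each $L_{\y_I}$ is a $\ZZ^J$-graded subring of $\mathbf q(D_J)[y_j^{\pm1}\mid j\in J]$, hence so is $E$. For $\ba\in\ZZ^J$ and $I=\{j\mid a_j<0\}$, the component of degree $\ba$ of $L_{\y_I}$ is $D_J\prod_jy_j^{[a_j]_+}(y_j')^{[-a_j]_+}$. This gives the other inclusion.

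(2) Let $\nu$ have support $J$, and put $S=\{a\in\cU\mid\nu(a)=0\}$. By (1) we have $\cU\subseteq E\subseteq\cO_\nu$, so $\cO_\nu=S^{-1}E=\bigcap_IS^{-1}L_{\y_I}$. The only overrings of $\cO_\nu$ are $\cO_\nu$ and $\cF$. Hence $L_{\y_I}\subseteq\cO_\nu$ for some $I$, and $I=J$ because $\nu(y_j)>0$ for $j\in J$. So $\nu$ is the $p$-adic valuation of a prime $p$ of $L_{\y_J}$. As $\nu(f_j)=\nu(y_j)>0$, this prime divides every $f_j$ with $j\in J$, and it may be chosen in $D_J$. The converse is clear.

(3) A prime factor of $f_i$ may be chosen in $D_{\{i\}}$. The constant term of $f_j\in D_{\{i\}}[y_i]$ is a monomial, hence a unit, so this prime does not divide $f_j$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $(\x,\rho,B)$ is acyclic, then every $\nu\in\cV$ has independent support in $\x$, and $\cA=\cU$ is a Krull domain.
\end{proposition}

\begin{proof}
Let $\fq$ be a prime ideal of $\cA$ and $J=\{i\in[1,n]\mid x_i\in\fq\}$. Suppose $J$ is not independent, and let $i$ be the first vertex of a longest directed path in $J$. Then $v_i\in\fq$ and $u_i\notin\fq$, while $f_i=x_ix_i'\in\fq$. This contradicts \eqref{eq:one}. So $J$ is independent, and $\cU\subseteq\cA_\fq$ by Lemma \ref{lem:indep}(1) (trivially if $J=\emptyset$). Intersecting over all $\fq$ gives $\cU=\cA$. Taking $\fq=\fp_\nu$ shows that all supports are independent, so $\cD$ is finite by Lemma \ref{lem:indep}(2).
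\end{proof}

\begin{corollary}\label{cor:rank3}
If $n\le3$, then $\cU$ is a Krull domain.
\end{corollary}

\begin{proof}
We may assume that no seed is acyclic. Then $n=3$, and in every seed $b_{jl}\ne0$ for all distinct $j,l\in[1,3]$. If $\nu$ has support $\{j\}$ and $l\ne j$, then $\nu(f_l)=0$ by \eqref{eq:one}. Hence the property of having a support with at most one element is preserved by mutation. Every $\nu\in\cV$ has this property in some seed, and therefore in $\x$. By Lemma \ref{lem:indep}(2), $\cD$ is finite.
\end{proof}

\section{Growth Lemma}\label{sec:growth}

When $\cD$ is infinite, we need to control all its valuations at once. We use the form
\[\omega=\dlog x_1\wedge\dots\wedge\dlog x_N\in\Omega^N_{\cF/K},\qquad\dlog g=dg/g.\]
Since $f_i$ does not involve $x_i$, every cluster gives the same form up to sign. This well-known invariance underlies the description of cluster varieties as blowups of toric varieties in \cite{GHK15}, which motivates the proof of Lemma \ref{lem:proper}. Lemma \ref{lem:growth} is an estimate in the spirit of Izumi \cite{Izu85}.

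\begin{lemma}\label{lem:form}
Let $g_1,\dots,g_N\in\cF^\times$ and write $\dlog g_1\wedge\dots\wedge\dlog g_N=c\,\omega$. Then $\nu(c)\ge-1$ for every $\nu\in\cV$.
\end{lemma}

\begin{proof}
Let $\nu$ be the $p$-adic valuation of $L_\y$, and let $\Omega_\nu=\bigoplus_{k=1}^N\cO_\nu\dlog y_k$. Then $da\in\Omega_\nu$ for all $a\in L_\y$. Writing $g_i=p^ka/a'$ with $a,a'\in L_\y$ prime to $p$, we get $\dlog g_i\in\ZZ\,dp/p+\Omega_\nu$. As $dp\wedge dp=0$, the wedge product lies in $p^{-1}\bigwedge^N\Omega_\nu=p^{-1}\cO_\nu\,\omega$.
\end{proof}

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let $\y$ be a cluster.
\begin{enumerate}
\item Let $h\in R[y_1^{\pm1},\dots,y_N^{\pm1}]$ have exactly $\kappa\ge1$ terms, and let $\y^\ba$ be one of its monomials. There is $c\in R^\bullet$ such that $\nu(h)\le\nu(c\,\y^\ba)+\kappa-1$ for all $\nu\in\cV$.
\item For every $h\in\cF^\times$ there is a constant $C$ with $|\nu(h)|\le C\,w_\y(\nu)$ for all $\nu\in\cV\setminus\cV_\y$.
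\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta_i=y_i\,\partial/\partial y_i$ and $g\in\cF^\times$. Lemma \ref{lem:form}, with $g_i=g$ and $g_k=y_k$ for $k\ne i$, gives $\nu(\theta_ig)\ge\nu(g)-1$. For each monomial $\y^{\ba'}\ne\y^\ba$ of $h$, choose $i$ with $a_i'\ne a_i$ and apply the operator $\theta_i-a_i'$. These $\kappa-1$ operators turn $h$ into $c\,\y^\ba$, and $c\neq0$ because $R$ has characteristic $0$. Each of them lowers the value of $\nu$ by at most $1$.

(2) We may assume $h\in L_\y$. For every exponent $\ba$ we have $|\nu(\y^\ba)|\le\max_i|a_i|\cdot w_\y(\nu)$, which gives the lower bound. The value $\nu(c)$ is bounded independently of $\nu$, since the primes of $R$ stay prime in all our Laurent rings. As $w_\y(\nu)\ge1$, the upper bound follows from (1).
\end{proof}

\begin{lemma}\label{lem:proper}
For every $C$, only finitely many $\nu\in\cD$ satisfy $w_\x(\nu)\le C$.
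\end{lemma}

\begin{proof}
Suppose first that $\nu\in\cD$ is non-trivial on $K$. Then $R=\ZZ$, and $\nu$ is the $q$-adic valuation of some $L_\y$ for a prime number $q$. Since $q$ divides no exchange polynomial of a non-isolated index, mutations at such indices keep the support empty. They lead from $\y$ to some $\x_J$, where $J$ consists of isolated indices. So $\nu$ has independent support in $\x$, and there are only finitely many such $\nu$ by Lemma \ref{lem:indep}(2). From now on we consider valuations $\nu\in\cV$ that are trivial on $K$.

\emph{Claim.} Let $z_1,\dots,z_N\in\cF^\times$ satisfy $\bigwedge_i\dlog z_i=\pm\omega$ and $\nu(z_1)=\dots=\nu(z_s)=0$. If $p$ is a prime element of $\Lambda=K[z_1^{\pm1},\dots,z_s^{\pm1}]$ with $\nu(p)>0$, then $\nu$ restricts to the $p$-adic valuation of $\Lambda$.

Indeed, let $\mathfrak c=\{a\in\Lambda\mid\nu(a)>0\}$, a prime of height $r\ge1$. Choose regular parameters $p_1,\dots,p_r$ of $\Lambda_{\mathfrak c}$, and units $p_{r+1},\dots,p_s$ that lift a transcendence basis of its residue field over $K$. In characteristic $0$, the forms $dp_1,\dots,dp_s$ are a basis of $\Omega_{\Lambda_{\mathfrak c}/K}$. So for some $\varepsilon\in\Lambda_{\mathfrak c}^\times$,
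\[\omega=\varepsilon\,p_1\cdots p_s\,\dlog p_1\wedge\dots\wedge\dlog p_s\wedge\dlog z_{s+1}\wedge\dots\wedge\dlog z_N.\]
Lemma \ref{lem:form} gives $\nu(p_1\cdots p_r)\le1$. Thus $r=1$, $\mathfrak c=p\Lambda$, and $\nu(p)=1$, as claimed.

Fix $0\ne\ba\in\NN_0^n$, and let $\cD_\ba$ be the set of our valuations with $\nu(x_i)=a_i$ for all $i\in[1,n]$. It suffices to show that $\cD_\ba$ is finite. Choose a basis $z_1,\dots,z_N$ of the group of Laurent monomials in $\x$ such that every $\nu\in\cD_\ba$ satisfies $\nu(z_i)=0$ for $i<N$ and $\nu(z_N)=g:=\gcd(\ba)$. Let $\Lambda=K[z_1^{\pm1},\dots,z_{N-1}^{\pm1}]$.

Suppose that $\nu\in\cD_\ba$ is positive on a prime $p$ of $\Lambda$. The Claim gives $\nu(p)=1$. Applied again, to $z_1,\dots,z_{N-1},z_N/p^g$ with $s=N$, it shows that $\nu$ is the $p$-adic valuation of $\Lambda[(z_N/p^g)^{\pm1}]$. So $p$ determines $\nu$. Hence each non-zero element of $\Lambda$ has value $0$ for all but finitely many $\nu\in\cD_\ba$.

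Write $h\in\cU^\bullet$ as $\sum_{k\ge k_0}h_kz_N^k$ with $h_k\in\Lambda$ and $h_{k_0}\ne0$. Then $\nu(h)\ge gk_0$ for all $\nu\in\cD_\ba$, with equality for all but finitely many. If $\cD_\ba$ is infinite, this forces $k_0\ge0$, so $\cU\subseteq\Lambda[z_N]$. The prime ideal $\cU\cap z_N\Lambda[z_N]$ then contains some $x_i$, and it lies in each of the distinct height-1 primes $\fp_\nu$ with $\nu\in\cD_\ba$. This is impossible.
\end{proof}

\section{Generalized upper cluster algebras and their class group}

\subsection{The class group of a generalized upper cluster algebra}
The ring $\cU$ is an intersection of discrete valuation rings, so it is completely integrally closed. For a non-zero fractional ideal $I$ put $I_v=(\cU:(\cU:I))$. The ideals with $I=I_v$ are \defit{divisorial}. They form a group under $(I,I')\mapsto(II')_v$, and $\cC(\cU)$ is its quotient by the principal ideals.

For $Y\subseteq\cD$ define
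\[\M(Y)=\{\delta\colon Y\to\ZZ\mid\text{there is $C$ with }|\delta(\nu)|\le C\,w_\x(\nu)\text{ for all }\nu\in Y\}.\]
If $Y$ is finite, this is $\ZZ^Y$. Let $\ba_i=(\nu(x_i))_{\nu\in\cD}\in\M(\cD)$. For Krull domains, the next result is a case of \cite[Theorem 3.1]{GELS19}.

\begin{proposition}\label{prop:presentation}
We have $\cC(\cU)\cong\M(\cD)/\langle\ba_1,\dots,\ba_n\rangle$.
\end{proposition}

\begin{proof}
For $h\in\cF^\times$ let $\dv h$ be the function $\nu\mapsto\nu(h)$ on $\cV$. Let $\Delta$ be the group of all $\delta\colon\cV\to\ZZ$ with $|\delta|\le\dv h$ for some $h\in\cU^\bullet$. For any cluster $\y$,
\begin{equation}\label{eq:Delta}
\delta\in\Delta\iff\delta\text{ vanishes on almost all of }\cV_\y\text{ and is }O(w_\y)\text{ on }\cV\setminus\cV_\y.
\end{equation}
The forward implication is Lemma \ref{lem:growth}(2). For the converse choose $g\in L_\y$ with $\dv g=|\delta|$ on $\cV_\y$. By the same lemma, $h=g\,(y_1\cdots y_n)^k$ satisfies $\dv h\ge|\delta|$ for large $k$, and then $h\in\cU$.

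For $\delta\in\Delta$ consider the fractional ideal $I_\delta=\{h\in\cF\mid\nu(h)\ge\delta(\nu)\text{ for all }\nu\in\cV\}$. For a non-zero fractional ideal $I$ put $\delta_I(\nu)=\min\nu(I)$. Then $\delta_I\in\Delta$, because $-\dv c\le\delta_I\le\dv h$ for any $c\in\cU^\bullet$ with $cI\subseteq\cU$ and any $h\in I\cap\cU^\bullet$.

We claim that $\delta_{I_\delta}=\delta$. Given $\y$, choose $g\in\cF^\times$ with $\dv g=\delta$ on $\cV_\y$. By \eqref{eq:Delta} and Lemma \ref{lem:growth}(2), the element $g\,(y_1\cdots y_n)^k$ lies in $I_\delta$ for large $k$. It has value $\delta(\nu)$ at every $\nu\in\cV_\y$. As $\y$ is arbitrary, the claim follows.

Clearly $(\cU:I)=I_{-\delta_I}$. By the claim, $I_v=I_{\delta_I}$ and every $I_\delta$ is divisorial. Since $\delta_{II'}=\delta_I+\delta_{I'}$, the map $I\mapsto\delta_I$ is an isomorphism from the group of divisorial ideals onto $\Delta$. Hence $\cC(\cU)\cong\Delta/\dv\cF^\times$.

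As $L_\x$ is factorial, every class has a representative that vanishes on $\cV_\x$. By \eqref{eq:Delta}, such functions form the group $\M(\cD)$. The principal ones among them form $\dv L_\x^\times=\langle\ba_1,\dots,\ba_n\rangle$.
\end{proof}

For $i\in[1,n]$, let $\ell_i\ge1$ be the number of non-associated prime factors of $f_i$ in $L_\x$, and let $e_i$ be the greatest common divisor of their multiplicities.

\begin{lemma}\label{lem:divisible}
For every $\nu\in\cV$, the integer $e_i$ divides $\nu(x_i)$.
\end{lemma}

\begin{proof}
Let $\Gamma=D^\times\cdot(\cF^\times)^{e_i}$. It suffices to show that the $i$-th exchange polynomial of every seed lies in $\Gamma$. Then $x_i\in y_i^{\pm1}\Gamma$ for every $\y$, and we choose $\y$ with $\nu\in\cV_\y$.

For isolated $i$ this is clear, so let $b_{ki}\ne0$ with $k\in[1,n]$. Put $z=u_i/v_i$. Factor $P_i=\prod_sQ_s^{m_s}$ with distinct monic irreducible $Q_s\in D[X]$, and let $Q=\prod_sQ_s$. Since $Q_s(0)\in D^\times$, each $Q_s(z)$ is a non-unit of $L_\x$ that is divisible by no prime of $D$.

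Suppose that $p^2$ divides $Q(z)$ for a prime $p$ of $L_\x$. Then $p$ divides $x_k\,\partial Q(z)/\partial x_k=(b_{ki}/d_i)\,z\,Q'(z)$. The ideal $(Q,Q')$ of $D[X]$ meets $D^\bullet$, so $p$ divides an element of $D^\bullet$, a contradiction. Thus $Q(z)$ is squarefree, and $e_i=\gcd_s(m_s)$.

It follows that $P_i$ is an $e_i$-th power and $e_i\mid d_i$. In any seed, the $i$-th exchange polynomial has the form $v^{d_i}P_i(u/v)$ for some monomials $u$ and $v$. So it is an $e_i$-th power.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $(\x,\rho,B)$ be any generalized seed, and let $\cE$ be the set of all $\nu\in\cV$ whose support in $\x$ has at least two elements. Then
\[\cC(\cU)\cong\bigoplus_{i=1}^n\bigl(\ZZ/e_i\ZZ\oplus\ZZ^{\ell_i-1}\bigr)\oplus\M(\cE).\]
In particular, the torsion subgroup of $\cC(\cU)$ is isomorphic to $\bigoplus_{i=1}^n\ZZ/e_i\ZZ$.
\end{theorem}

\begin{proof}
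Let $\cD_i$ be the set of valuations with support $\{i\}$. By Lemma \ref{lem:indep}(2) it has $\ell_i$ elements, and their values on $x_i$ are the multiplicities of the prime factors of $f_i$. We have $\M(\cD)=\bigoplus_i\ZZ^{\cD_i}\oplus\M(\cE)$.

By Lemma \ref{lem:divisible}, $\mathbf c_i=\ba_i/e_i$ lies in $\M(\cD)$. Its component in $\ZZ^{\cD_j}$ is zero for $j\ne i$. Its component in $\ZZ^{\cD_i}$ is a primitive vector, so it has a complement $H_i\cong\ZZ^{\ell_i-1}$. Therefore
\[\M(\cD)=\bigoplus_{i=1}^n(\ZZ\mathbf c_i\oplus H_i)\oplus\M(\cE).\]
Now apply Proposition \ref{prop:presentation} with $\ba_i=e_i\mathbf c_i$.
\end{proof}

\begin{example}
Let the seed be acyclic, but not necessarily coprime. For a prime $p$ of $L_\x$, let $c(p)$ be the number of $i$ with $p\mid f_i$. Proposition \ref{prop:acyclic} and Lemma \ref{lem:indep} give $|\cD|=\sum_p(2^{c(p)}-1)$, the sum being over non-associated primes. Hence
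\[\cC(\cA)\cong\ZZ^{|\cD|-n}\oplus\bigoplus_{i=1}^n\ZZ/e_i\ZZ.\]
For classical seeds this computation goes back to \cite{GELS19}.
\end{example}

For a non-decreasing unbounded sequence $(w_k)_{k\in\NN}$ of real numbers $\ge1$, put
\[\M(w_k)=\{(a_k)\in\ZZ^\NN\mid a_k=O(w_k)\}.\]
These groups, and the following properties, go back to Specker \cite{Spe50}. We include a proof.

\begin{lemma}\label{lem:specker}
The group $\M(w_k)$ has cardinality $2^{\aleph_0}$ and is not free. If $\M(w_k)\cong\M(w_k')$, then $w_k=O(w_k')$.
\end{lemma}

\begin{proof}
The cardinality is clear. We show that every homomorphism $\varphi\colon\M(w_k)\to\ZZ$ is a finite linear combination of coordinates. The dual group is then countable, so $\M(w_k)$ is not free.

Let $\varepsilon_k$ be the unit vectors, and suppose that $\varphi(\varepsilon_k)\ne0$ for infinitely many $k$. Choose recursively increasing sequences $(m_j)$ and $(k_j)$ in $\NN$ such that $2^{m_j}\le w_{k_j}$ and the $2$-adic valuations of the integers $2^{m_j}\varphi(\varepsilon_{k_j})$ are finite and strictly increasing. For $S\subseteq\NN$, the sequence $\sum_{j\in S}2^{m_j}\varepsilon_{k_j}$ lies in $\M(w_k)$. Its tails are divisible by growing powers of $2$, so $\varphi$ maps it to the $2$-adic sum $\sum_{j\in S}2^{m_j}\varphi(\varepsilon_{k_j})$. These uncountably many sums are distinct, a contradiction.

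We may therefore assume that all $\varphi(\varepsilon_k)=0$, and must show that $\varphi=0$. Choose $m_k\in\NN_0$ with $m_k\to\infty$ and $6^{m_k}\le w_k$. Given $(a_k)\in\M(w_k)$, write $a_k=2^{m_k}a_k'+3^{m_k}a_k''$ with $0\le a_k''<2^{m_k}$. Both summands define elements of $\M(w_k)$. Their images are divisible by all powers of $2$ and of $3$ respectively, so they vanish.

Now let $\psi\colon\M(w_k)\to\M(w_k')$ be an isomorphism. Its coordinates $\psi_i$ are linearly independent. Let $j(i)$ be the last coordinate on which $\psi_i$ depends. For every $k$ there is $i\le k$ with $j(i)\ge k$, and then $w_{j(i)}/w_i'\ge w_k/w_k'$. If $w_k/w_k'$ is unbounded, we find $i_1,i_2,\dots$ with $j_s=j(i_s)$ strictly increasing and $w_{j_s}/w'_{i_s}\to\infty$. Let $a$ be supported on the $j_s$ with $a_{j_s}=\pm\lfloor w_{j_s}\rfloor$, and choose the signs recursively so that $|\psi_{i_s}(a)|\ge\lfloor w_{j_s}\rfloor$. Then $\psi(a)\notin\M(w_k')$, a contradiction.
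\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $T=\bigoplus_{i=1}^n\ZZ/e_i\ZZ$. Exactly one of the following holds.
\begin{enumerate}
\item $\cU$ is a Krull domain, it is an intersection of finitely many $L_\y$, and $\cC(\cU)\cong T\oplus\ZZ^{|\cD|-n}$ is finitely generated.
\item $\cU$ is not a Krull domain, and $\cC(\cU)\cong T\oplus\M(w_k)$ for a non-decreasing unbounded sequence $(w_k)$. In particular, $\cC(\cU)$ is uncountable and is not a direct sum of cyclic groups.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(3), $\cU$ is a Krull domain if and only if $\cD$ is finite, that is, if and only if $\cE$ is finite. In that case Theorem \ref{thm:structure} gives (1). Otherwise Lemma \ref{lem:proper} lets us enumerate $\cE$ so that the weights are non-decreasing and unbounded. Put $\sum_i(\ell_i-1)$ ones in front of this sequence of weights. Theorem \ref{thm:structure} and Lemma \ref{lem:specker} then give (2).
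\end{proof}

\subsection{The countable class groups in each rank}
We use the following result.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{GELS19}}]\label{thm:GELS}
Let $A$ be a Krull domain and $x_1,\dots,x_n\in A$. Suppose that $A[x_1^{-1},\dots,x_n^{-1}]=D[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a factorial Laurent polynomial ring over a subring $D$ of $A$. Then $\cC(A)$ has a finite presentation with $n$ relations. If $D$ is infinite, and either $n\ge2$ or $n=1$ and $D$ has at least $|D|$ height-1 primes, then each class contains exactly $|D|$ height-1 primes.
\end{theorem}

As in \cite{Pom24}, we produce torsion from exchange polynomials that are powers. The saving in rank comes from letting every index carry one cyclic summand, and letting a single index carry the whole free part as well.

\begin{theorem}\label{thm:realization}
Let $R$ be $\ZZ$ or any field of characteristic $0$, let $n\in\NN$, and let $G$ be a countable abelian group. The following are equivalent.
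\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is finitely generated, and its torsion subgroup can be generated by $n$ elements.
\item $G\cong\cC(\cA)$ for an acyclic and coprime generalized seed of rank $n$ over $R$.
\item $G\cong\cC(\cA)$ for a generalized seed of rank $n$ over $R$ such that $\cA$ is a Krull domain.
\item $G\cong\cC(\cU)$ for a generalized seed of rank $n$ over $R$.
\end{enumerate}
The seed in \textup{(b)} can be chosen so that each class contains exactly $|R|$ height-1 primes and, if $n\ge2$, there are no frozen variables.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:acyclic}, (b) implies (c) and (d). By Theorem \ref{thm:GELS} and the Smith normal form, (c) implies (a). By Corollary \ref{cor:dichotomy}, (d) implies (a).

Assume (a), and write $G\cong\ZZ^r\oplus\bigoplus_{i=1}^n\ZZ/n_i\ZZ$ with $n_i\in\NN$. Put
\[Q=\prod_{j=0}^r\bigl(X^{2^j}+1\bigr)\ \text{ if }R=\ZZ,\qquad Q=\prod_{j=0}^r\bigl(X+2^{2j-r}\bigr)\ \text{ if $R$ is a field.}\]
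In both cases $Q$ is monic, has constant term $1$, and is a product of $r+1$ distinct primes of $R[X]$. Define strings by $P_1=Q^{n_1}$ and $P_i=(1+X)^{n_i}$ for $i\ge2$. Let $d_i=\deg P_i$, $N=\max\{n,2\}$, and
\[b_{ki}=d_i\sgn(i-k),\qquad k\in[1,N],\ i\in[1,n].\]
For $k,i\in[1,n]$ we have $d_kb_{ki}=-d_ib_{ik}$, so this is a generalized seed. Its edges are $k\to i$ for $k<i$, so it is acyclic. It is coprime by Lemma \ref{lem:indep}(3), since no variable divides any $f_i$. No two indices form an independent set, so Proposition \ref{prop:acyclic} gives $\cA=\cU$ and $\cE=\emptyset$.

The exponents of $u_i/v_i$ lie in $\{0,\pm1\}$ and are not all zero. So $u_i/v_i$ belongs to a basis of the group of Laurent monomials, and $f_i$ factors in $L_\x$ just as $P_i$ factors in $R[X]$. Hence $e_i=n_i$ for all $i$, $\ell_1=r+1$, and $\ell_i=1$ for $i\ge2$. Theorem \ref{thm:structure} yields $\cC(\cA)\cong G$. The number of primes in each class is given by Theorem \ref{thm:GELS}, with $D=R$ if $n\ge2$ and $D=R[x_2^{\pm1}]$ if $n=1$.
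\end{proof}

\begin{example}
In \cite{Pom24} the group $\ZZ\oplus\ZZ/3\ZZ$ is realized in rank $4$ over $\mathbb C$. The proof above realizes it in rank $1$ over $\ZZ$, by the ring $\ZZ[x_2^{\pm1},x_1,x_1']$ with $x_1x_1'=(1+x_2)^3(1+x_2^2)^3$.
\end{example}

\section{Upper cluster algebras that are not Krull domains}\label{sec:nonkrull}

For an integer $b\ge2$ let
\[B_b=\begin{pmatrix}0&b&0&-b\\-b&0&b&0\\0&-b&0&b\\b&0&-b&0\end{pmatrix},\]
the matrix of the oriented $4$-cycle with $b$-fold arrows. We consider seeds with this matrix, no frozen variables, and palindromic strings. One checks that $\mu_1\mu_3$ and $\mu_2\mu_4$ both send $\pm B_b$ to $\mp B_b$. Applying them alternately gives clusters
\[\x^{(k)}=\{s_k,t_k,s_{k+1},t_{k+1}\},\quad k\in\ZZ,\qquad(s_0,t_0)=(x_2,x_4),\quad(s_1,t_1)=(x_1,x_3).\]
We name the variables so that $s_{k-1}$ is exchanged with $t_{k+1}$, and $t_{k-1}$ with $s_{k+1}$. For the classical seed the exchange relations are
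\begin{equation}\label{eq:belt}
s_{k-1}t_{k+1}=t_{k-1}s_{k+1}=s_k^b+t_k^b.
\end{equation}
For $b=2$, this quiver and mutation sequence are well known from the $q$-Painlev\'e equations \cite{BGM18}, and \eqref{eq:belt} is a reduction of the octahedron recurrence \cite{Spe07}. The following computation shows the mechanism behind this section.

\begin{example}
Take the classical seed with $b=2$, and put $f=x_2^2+x_4^2$ and $g=x_1^2+x_3^2$. Up to Laurent monomials in $\x$, the variables $s_{-1},s_{-2},s_{-3},s_{-4},\dots$ are
\[f,\quad f^2g,\quad f^4g^2,\quad f^6g^4,\quad\dots\]
The recurrence is invariant under shifts. So the fixed element $s_0$, when expanded in the clusters $\x^{(k)}$, is divisible by higher and higher powers of primes. This cannot happen if $\cD$ is finite.
\end{example}

\begin{lemma}\label{lem:add}
For every generalized seed of rank $n$ and every $e\in\NN$, there is a generalized seed of rank $n+1$ whose upper algebra has class group $\cC(\cU)\oplus\ZZ/e\ZZ$.
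\end{lemma}

\begin{proof}
Add a frozen variable $z$ and an isolated cluster variable $x$ with $xx'=(1+z)^e$. The new Laurent rings are $L_\y[z^{\pm1},x^{\pm1}]$ and $L_\y[z^{\pm1},(x')^{\pm1}]$. A new valuation whose support has at least two elements is positive on an old variable $x_i\in L_\y$, so it comes from a prime of $L_\y$. It then vanishes on $1+z$, and it is the Gauss extension of an old valuation to $\cF(z,x)$. Conversely, all these extensions occur. So $\cE$ and its weights are unchanged, and Theorem \ref{thm:structure} applies.
\end{proof}

\begin{theorem}\label{thm:nonkrull}
Let $T$ be a finite abelian group and $n\in\NN$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a generalized upper cluster algebra of rank $n$ over $R$ that is not a Krull domain and whose class group has torsion subgroup $T$.
\item $n\ge4$, and $T$ can be generated by $n$ elements.
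\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:rank3} and Theorem \ref{thm:structure}, (a) implies (b). For the converse, Lemma \ref{lem:add} and Corollary \ref{cor:dichotomy} reduce us to $n=4$. Write $T\cong\bigoplus_{i=1}^4\ZZ/n_i\ZZ$ and put $b=4n_1n_2n_3n_4$. Take the matrix $B_b$, with $d_i=b$ and
\[P_i=\bigl((1+X)^{b/n_i-2}(1+X+X^2)\bigr)^{n_i}.\]
These strings are palindromic and give $e_i=n_i$. It remains to show that $\cD$ is infinite.

Each of $s_{k-1}t_{k+1}$ and $t_{k-1}s_{k+1}$ is a form of degree $b$ in $s_k,t_k$. It contains the monomials $s_k^b$ and $t_k^b$, and it is divisible by $s_k+t_k$. Fix $j\in\ZZ$, and let $\nu$ be the $(s_j+t_j)$-adic valuation of $L_{\x^{(j-1)}}$. Let $\alpha_k$ and $\gamma_k$ be the minimum and the maximum of $\nu(s_{j+k})$ and $\nu(t_{j+k})$. Then $\alpha_0=\gamma_0=0$ and $\alpha_1\ge1$. The exchange relations give
\[\alpha_{k+1}\ge b\alpha_k-\gamma_{k-1},\qquad\gamma_{k+1}\le b\alpha_k+b.\]
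For the second inequality we use Lemma \ref{lem:growth}(1) with $\kappa\le b+1$, noting that $\nu$ is trivial on $K$.

Hence $\alpha_2\ge4\alpha_1$, and $\alpha_{k+1}\ge b(\alpha_k-\alpha_{k-2}-1)$ for $k\ge2$. We show by induction that $\alpha_{k+1}\ge2\alpha_k$ for all $k\ge0$. For $k\ge2$ we have $\alpha_k\ge4$ and $\alpha_k\ge4\alpha_{k-2}$, so $\alpha_{k+1}\ge b\alpha_k/2\ge2\alpha_k$.

Taking $j=-k$ with $k\ge1$, we obtain a valuation in $\cD$ with $\nu(x_2)=\nu(s_0)\ge2^{k-1}$. As $k$ is arbitrary, $\cD$ is infinite.
\end{proof}

For the classical seeds we can determine all of $\cE$, and with it the whole class group. The automorphisms in the proof are instances of the cluster Weyl group actions of \cite{BGM18,IIO21}.

\begin{theorem}\label{thm:cycle}
Let $\cU_b$ be the upper cluster algebra over $R$ of the classical seed with matrix $B_b$. Let $\ell$ be the number of irreducible factors of $X^b+1$ in $R[X]$, and let $\lambda=(b+\sqrt{b^2-4})/2$. Then
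\[\cC(\cU_2)\cong\M(k^2),\qquad\cC(\cU_b)\cong\M\bigl(\lambda^{k/(2\ell)}\bigr)\quad\text{for }b\ge3.\]
In particular, $\cU_b$ is neither a Krull domain nor noetherian.
\end{theorem}

\begin{proof}
Put $r_k=s_k/t_k$. By \eqref{eq:belt} we have $r_{k+2}=r_k$. Let $\cF_0=K(r_0,r_1)$. Let $\cW$ be the set of $\nu\in\cV$ that take the value $0$ on at least one of the variables $s_k,t_k$ with $k\in\ZZ$. In Steps 1--4 we prove that $\cW=\cV$.

\emph{Step 1: the shape of the seeds.} Mutation preserves skew-symmetry and the greatest common divisor of each column. So in every seed $\y$, the Laurent monomial $\hat y_i=\prod_ky_k^{b_{ki}/b}$ has a primitive exponent vector, and $f_i=v_i(1+\hat y_i^b)$. The prime factors of $f_i$ in $L_\y$ are therefore the $\ell$ elements $Q(\hat y_i)$, where $Q$ is a monic irreducible factor of $X^b+1$. Each has multiplicity one. Comparing Newton polytopes, we see that if $f_i$ and $f_j$ have a common prime factor, then the columns $i$ and $j$ agree up to sign.

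As in \cite{FZ07}, direct substitution shows that $\mu_i$ inverts $\hat y_i$ and replaces $\hat y_l$, for $l\ne i$, by
\[\hat y_l\,\hat y_i^{[b_{il}]_+}(1+\hat y_i^b)^{-b_{il}/b}.\]
Hence $K(\hat y_1,\dots,\hat y_4)=\cF_0$ in every seed. By induction, every cluster variable lies in the group $H=\{h_0s_0^\alpha s_1^\beta\mid h_0\in\cF_0^\times,\ \alpha,\beta\in\ZZ\}$.

\emph{Step 2: every $h\in H\cap\cU_b$ equals $h_0s_k^\alpha s_{k+1}^\beta$ for some $k\in\ZZ$, $h_0\in\cF_0^\times$, and $\alpha,\beta\in\NN_0$.} Let $\sigma_k$ be the $K$-automorphism of $\cF$ that fixes $s_k,t_k$ and sends $(s_{k+1},t_{k+1})$ to $(s_{k-1},t_{k-1})$. It carries one seed to another, up to relabelling and the sign of the matrix. So it permutes the clusters, and it preserves $\cU_b$ and $\cV$. By \eqref{eq:belt} it sends $(s_j,t_j)$ to $(s_{2k-j},t_{2k-j})$ for all $j$. Thus $W=\langle\sigma_0,\sigma_1\rangle$ fixes $\cF_0$ pointwise, preserves $H$, and permutes the clusters $\x^{(k)}$ transitively.

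Fix a factor $Q$ as in Step 1, and let $\Phi$ be the sum of the $Q(r_0)$-adic and the $Q(r_1)$-adic valuation of $L_\x$. Then $\Phi(s_0)=\Phi(s_1)=0$ and $\Phi(s_{-1})=\Phi(s_2)=1$. Since $\Phi\ge0$ on $\cU_b$, we can choose $\sigma\in W$ with $\Phi(\sigma h)$ minimal. Write $\sigma h=h_0s_0^\alpha s_1^\beta$. Then
\[\Phi(\sigma_1\sigma h)=\Phi(\sigma h)+\alpha,\qquad\Phi(\sigma_0\sigma h)=\Phi(\sigma h)+\beta,\]
so $\alpha,\beta\ge0$. Now apply $\sigma^{-1}$.

\emph{Step 3: if $\nu\in\cW$ and $\nu'\in\cV$ agree on $\cF_0$, then $\nu'\in\cW$.} We first show that
\begin{equation}\label{eq:small}
\text{each $\nu\in\cW$ has a support with at most one element in some $\x^{(k)}$.}
\end{equation}
If exactly one of $\nu(s_k)$ and $\nu(t_k)$ is zero, then $\nu(s_k^b+t_k^b)=0$, and so $\nu(s_{k+1})=\nu(t_{k+1})=0$. If both are zero and the support in $\x^{(k)}$ has two elements, then it is independent, and $\nu\in\cV_{\x^{(k-1)}}$ by Lemma \ref{lem:indep}(2). This proves \eqref{eq:small}.

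The valuation $\nu'$ is zero on some cluster, and this cluster generates $\cF\ne\cF_0$. So there is a cluster variable $h\notin\cF_0$ with $\nu'(h)=0$. Choose $k,\alpha,\beta$ for $h$ as in Step 2. Then $\alpha+\beta>0$. Replacing $\nu$ by $\nu\circ\sigma$ for a suitable $\sigma\in W$, we may assume that \eqref{eq:small} holds for this $k$. Choose $z\in\{s_k,t_k\}$ and $\tilde z\in\{s_{k+1},t_{k+1}\}$ with $\nu(z)=\nu(\tilde z)=0$, and write $h=h_1z^\alpha\tilde z^\beta$ with $h_1\in\cF_0$. Then $\nu'(h_1)=\nu(h_1)=\nu(h)\ge0$, and therefore
\[0=\nu'(h)\ge\alpha\,\nu'(z)+\beta\,\nu'(\tilde z).\]
So $\nu'(z)=0$ or $\nu'(\tilde z)=0$, and $\nu'\in\cW$.

\emph{Step 4: if $\nu\in\cV$ has independent support $J$ in some $\y$, then $\nu\in\cW$.} Since every $\nu$ has empty support in some cluster, this gives $\cV=\cW$. We use induction on the number of mutations needed to reach $\y$ from $\x$ and, for fixed $\y$, on $|J|$. If $\y=\x$, then $J\ne[1,4]$ and the claim is clear. Otherwise let $\mu_l\y$ be closer to $\x$.

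If $J\cup\{l\}$ is independent, then it is still independent in $\mu_l\y$ and contains the support of $\nu$ there. So the induction hypothesis applies. Assume that $J\cup\{l\}$ is not independent. Then $J\ne\emptyset$, and $\nu=\nu_{J,p}$ by Lemma \ref{lem:indep}(2). By Step 1, the columns indexed by $J$ agree up to sign.

Suppose these columns are all equal. Then the entries $b_{jl}$ with $j\in J$ are equal and non-zero, so $\nu(f_l)=0$ by \eqref{eq:one}. Hence the support of $\nu$ in $\mu_l\y$ is again $J$. For $i,j\in J$ we have $b_{il}=-b_{lj}$, so $\mu_l$ does not change $b_{ij}$. Thus $J$ is independent in $\mu_l\y$, and the induction hypothesis applies.

Suppose finally that the columns $i,j\in J$ are opposite, so that $f_i=f_j$. Put $I=J\setminus\{i,j\}$. Let $\tau$ be the $K$-automorphism of $\cF$ with $y_i\mapsto y_j'$ and $y_j\mapsto y_i'$ that fixes the other two variables. It fixes $D_J$ pointwise and maps $L_{\y_I}$ onto $L_{\y_J}$, so $\nu\circ\tau=\nu_{I,p}$. It also fixes $y_i/y_j$. As the rows $i$ and $j$ are opposite, it fixes every $\hat y_k$, and hence $\cF_0$. The valuation $\nu_{I,p}$ has the smaller support $I$, so it lies in $\cW$. By Step 3, $\nu\in\cW$.

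\emph{Step 5: the set $\cE$.} For every $\nu\in\cV$ and $j\in\ZZ$, equation \eqref{eq:belt} gives
\begin{equation}\label{eq:trop}
\nu(s_{j-1})+\nu(t_{j+1})=\nu(t_{j-1})+\nu(s_{j+1})=b\,\nu(t_j)+\nu(1+r_j^b).
\end{equation}
The last term depends only on the parity of $j$. By Step 4 and \eqref{eq:small}, the support of $\nu$ in some $\x^{(k)}$ has at most one element.

Suppose it has exactly one. By symmetry we may assume $\nu(s_k)>0$. Lemma \ref{lem:indep}(2) gives $\nu(s_k)=\nu(1+r_{k+1}^b)=1$, and clearly $\nu(1+r_k^b)=0$. The unique solution of \eqref{eq:trop} with these data has $\nu(s_j)=1$ for $j\equiv k\pmod 2$, and all other values zero. So $\nu\notin\cE$.

Suppose the support is empty. If $\nu(1+r_0^b)=\nu(1+r_1^b)=0$, then $\nu\in\cV_\x$ by \eqref{eq:trop}. Otherwise $\nu$ is the $Q(r_{c+1})$-adic valuation of $L_{\x^{(k)}}$ for some factor $Q$ and some $c\in\{k,k+1\}$. Then $\nu(1+r_j^b)$ is $1$ if $j-c$ is odd and $0$ if $j-c$ is even. Equation \eqref{eq:trop} with $j=c$ shows that $\nu$ is zero on $s_j,t_j$ for $|j-c|\le1$. Hence $\nu$ equals $\nu_{c,Q}$, the $Q(r_{c+1})$-adic valuation of $L_{\x^{(c)}}$.

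For arbitrary $c\in\ZZ$ and $Q$, equation \eqref{eq:trop} gives $\nu_{c,Q}(s_j)=\nu_{c,Q}(t_j)=a_{|j-c|}$, where
\[a_0=a_1=0,\qquad a_{j+1}=ba_j-a_{j-1}+\begin{cases}1&j\text{ odd},\\0&j\text{ even}.\end{cases}\]
We have $0=a_1<a_2<a_3<\cdots$, so the valuations $\nu_{c,Q}$ are pairwise distinct, and
\[\cE=\{\nu_{c,Q}\mid c\in\ZZ\setminus\{0,1\},\ Q\text{ a monic irreducible factor of }X^b+1\}.\]

For $k\in\NN$, the $2\ell$ valuations with $c\in\{-k,k+1\}$ have weight $2S_k$ in $\x$, where $S_k=a_k+a_{k+1}$. We have $S_0=0$, $S_1=1$, and $S_{k+1}=bS_k-S_{k-1}+1$. So $S_k=k(k+1)/2$ if $b=2$, and $S_k=\sum_{j=1}^k(\lambda^j-\lambda^{-j})/(\lambda-\lambda^{-1})$ if $b\ge3$. In the second case $S_k/\lambda^k$ tends to a positive limit. Theorem \ref{thm:structure} now gives
\[\cC(\cU_b)\cong\ZZ^{4(\ell-1)}\oplus\M(S_k)^{2\ell}.\]
Interleaving the $2\ell$ sequences identifies the second summand with $\M(k^2)$ or $\M(\lambda^{k/(2\ell)})$. These groups absorb a free summand of finite rank by a shift of coordinates. The last assertion follows from Lemma \ref{lem:basic}(3).
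\end{proof}

\begin{corollary}\label{cor:uncountable}
Let $R$ be $\ZZ$ or any field of characteristic $0$.
\begin{enumerate}
\item For every finitely generated abelian group $G$, the group $G\oplus\M(k^2)$ is the class group of a generalized upper cluster algebra over $R$.
\item Infinitely many pairwise non-isomorphic uncountable groups are class groups of classical upper cluster algebras of rank $4$ over $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The free part of $G$ is absorbed by $\M(k^2)$. For the torsion part, apply Lemma \ref{lem:add} repeatedly to $\cU_2$.

(2) By Lemma \ref{lem:specker}, it suffices to show that $\lambda^{1/(2\ell)}$ takes infinitely many values as $b\ge3$ varies. Since $\lambda>1$ is an algebraic unit, each positive power of $\lambda$ generates the field $\mathbb Q(\sqrt{b^2-4})$. So equal values give equal fields. If $b=q+2$ for an odd prime $q$, then $b^2-4=q(q+4)$ and $q$ ramifies in this field. Hence infinitely many fields occur.
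\end{proof}

\begin{remark}
Theorem \ref{thm:realization} lists all countable class groups in each rank. For the uncountable ones, Corollary \ref{cor:dichotomy} and Theorem \ref{thm:nonkrull} give the shape of the group and the possible torsion subgroups, but we do not determine which growth rates $(w_k)$ occur. Our uncountable groups belong to the upper algebras. The corresponding algebras $\cA$ are not Krull domains either, by Lemma \ref{lem:basic}(3), and we do not claim that they are completely integrally closed.
\end{remark}

\end{document}
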